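# Smooth zero-entropy systems all of whose Cartesian powers are loosely Bernoulli

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An ergodic automorphism of a nonatomic standard probability space is *loosely Kronecker* (LK) if it has zero entropy and is loosely Bernoulli. A *tuple* is a finite list $\mathbf a=(a_1,\dots,a_k)$ of nonzero integers, with repetitions allowed. Put
$$T^{\mathbf a}=T^{a_1}\times\dots\times T^{a_k}.$$
Call $T$ **power-LK** if $T^{\mathbf a}$ is LK for every tuple. Such a $T$ is weakly mixing, and all of $T\times T$, $T\times T\times T,\dots$ are loosely Bernoulli.

Throughout, $M$ is a compact connected smooth manifold, possibly with boundary, and $\mu$ is a smooth positive probability volume on $M$. We write $\mathbb T=\mathbb R/\mathbb Z$.

### Previous results

The LK property need not pass to Cartesian squares [ORW, R]. Katok constructed an abstract automorphism with LK square. Gerber [G] constructed abstract mixing examples, including one whose finite Cartesian powers are all LK. The best smooth results I know are the following.

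* Gerber and Kunde [GK] assume that $M$ has an effective volume-preserving **$\mathbb T^2$-action**. They prove that a generic element of the closure of the conjugates of the action has zero topological entropy and LK **square**. They note that they could not obtain the required approximations from a circle action.
* Trujillo [T] constructs smooth **mixing** zero-entropy diffeomorphisms of **$\mathbb T^3$** with LK **square**.

I know of no earlier smooth example with LK cube. Nor do I know of an example with LK square that is real-analytic, or that lives on a manifold without a $\mathbb T^2$-action.

### New results

**Theorem A.** *Let $\dim M\ge2$, and let $S$ be an effective smooth $\mu$-preserving action of $\mathbb T^r$, $r\ge1$. The power-LK diffeomorphisms of zero topological entropy form a residual subset of*
$$\mathcal B=\overline{\{gS_vg^{-1}: g\in\mathrm{Diff}^\infty(M,\mu),\ v\in\mathbb T^r\}}^{\,C^\infty}.$$
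*If $r=1$, then for every Liouville number $\alpha$ they also form a residual subset of*
$$\mathcal A_\alpha=\overline{\{gS_\alpha g^{-1}: g\in\mathrm{Diff}^\infty(M,\mu)\}}^{\,C^\infty}.$$

The case $r=2$, $\mathbf a=(1,1)$ is the main theorem of [GK]. The Liouville condition is sharp on the disc. For rational $\alpha$ all elements of $\mathcal A_\alpha$ are periodic. For Diophantine $\alpha$ they have invariant curves accumulating on the boundary [FKr], so they are not ergodic.

In dimension at least three, no group action is needed and the examples can be mixing.

**Theorem B.** *Every $(M,\mu)$ with $\dim M\ge3$ carries a $C^\infty$ volume-preserving mixing flow of zero topological entropy whose time-one map is power-LK.*

**Theorem C.** *The disc, the sphere and the annulus each carry a real-analytic area-preserving power-LK diffeomorphism of zero topological entropy.*

I make no claim about surfaces without a circle action, or about mixing in dimension two. The flows in Theorem B have a null set of fixed points.

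### Method

We use the approximation-by-conjugation method of Anosov and Katok [AK], but build no towers on the manifold. Instead, a slow periodic flow imitates an abstract power-LK automorphism for a long finite time. The fast motion is then synchronized at negligible cost in the $\bar f$ distance.

Several ingredients have precedents. Metric forms of $\bar f$ appear in [GRK]. Lemma 3 combines Katok's idea of independent periods with a zero–one argument in the spirit of [KS, JR]. Reaching every Liouville number through polynomial bounds is due to Fayad and Saprykina [FS]. Mixing by shear goes back to Kochergin and to Fayad [F]. Ergodic flows on arbitrary manifolds of dimension at least three go back to Anosov [A].

## 2. A functional detecting the LK property

A *space* $(Z,d,\nu)$ is a Borel subset of a compact metric space with $d\le1$, together with a Borel probability measure. Products carry the maximum metric. Put
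$$\rho(T,T')=\int d(Tz,T'z)\,d\nu,\qquad \|T\|=\rho(T,\mathrm{id}).$$
The metric $\rho$ induces the weak topology on the Polish group $\mathrm{Aut}(Z,\nu)$. We have $\|T^{\mathbf a}\|\le|\mathbf a|\,\|T\|$, where $|\mathbf a|=\sum|a_i|$.

For sequences $\xi,\xi'$ in $Z$, define
$$F_n(\xi,\xi')=\frac1n\min\Big(n-p+\sum_{l=1}^p d(\xi_{i_l},\xi'_{j_l})\Big).$$
The minimum is over $p\ge0$ and all matchings $0\le i_1<\dots<i_p<n$, $0\le j_1<\dots<j_p<n$. For the discrete metric on a finite alphabet, $F_n$ is the $\bar f$ distance.

For a random sequence $\xi$, let $E_n(\xi)=\mathbb E F_n(\xi,\xi')$, where $\xi'$ is an independent copy. This quantity is continuous under convergence in distribution, and
$$|E_n(\xi)-E_n(\zeta)|\le2\max_{j<n}\mathbb E\,d(\xi_j,\zeta_j).\tag{1}$$

For orbits of $T$ we write $F_n^T(x,x')$ and $E_n(T)$. Concatenating matchings shows that $nF^T_n$ is subadditive over $T\times T$. Hence
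$$e(T):=\lim_n E_n(T)=\inf_nE_n(T)$$
exists. By (1), **$e$ is upper semicontinuous** in the weak topology. Reversing sequences gives $e(T^{-1})=e(T)$.

Let $\mathbf a(j)$ be the tuple listing each of $\pm1,\dots,\pm j$ exactly $j$ times. Then $e(T^{\mathbf a(j)})$ is nondecreasing in $j$, and dominates any given $e(T^{\mathbf a})$ for large $j$.

If $f$ is a measurable map from $Z$ to another space, define $e_f(T)$ in the same way, using the pseudometric $d(fx,fx')$.

**Lemma 1.** *Let $T,Q$ be automorphisms of spaces $Z,Y$, and let $\pi:Z\to Y$ preserve measure and satisfy $\pi T^L=Q\pi$. Suppose that*
$$F_L^T(x,x')\le C\,d(\pi x,\pi x')+r(x)+r(x'),$$
*where $C\ge1$ and $r\ge0$. Then $e(T)\le Ce(Q)+2\int r$. The same holds with a pseudometric $d(fx,fx')$ on $Z$.*

*Proof.* Cut two orbit segments of length $nL$ into blocks of length $L$. Pair the blocks according to an optimal matching of the $Q$-orbits of $\pi x$ and $\pi x'$. Inside each pair of blocks, match optimally. This gives
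$$F^T_{nL}(x,x')\le CF_n^Q(\pi x,\pi x')+\frac1n\sum_{i<n}\big(r(T^{iL}x)+r(T^{iL}x')\big).$$
Integrate and let $n\to\infty$. ∎

Given $f$ and $\beta>0$, Lusin's theorem provides a compact $K$ with $\nu(K^c)<\beta/4$ and a constant $C$ such that $d(fx,fx')\le Cd(x,x')+\beta/2$ on $K\times K$. Lemma 1, with $L=1$ and $r=\beta/4+1_{K^c}$, yields
$$e_f(T)\le C\,e(T)+\beta\qquad\text{for all }T.\tag{2}$$
In particular, smallness of $e$ can be transferred through any fixed measure isomorphism.

**Lemma 2.** *On a nonatomic space, $T$ is LK if and only if $e(T)=0$. Moreover, if $v:Z\to[0,1]$ is 1-Lipschitz and $\mathcal I_T$ is the invariant $\sigma$-algebra, then*
$$\Big\|\mathbb E(v\mid\mathcal I_T)-\int v\Big\|_1\le e(T).\tag{3}$$

*Proof.* The $n$-th ergodic averages of $v$ at $x$ and $x'$ differ by at most $F_n^T(x,x')$. This proves (3), and shows that $e(T)=0$ implies ergodicity.

We use the standard characterization [KS, ORW]: an ergodic $T$ is LK if and only if, for every finite partition, the mean $\bar f$ distance between two independent $n$-names tends to zero. If $e(T)=0$, this condition follows from (2). Conversely, a partition into sets of diameter less than $\beta$ gives $F_n\le\bar f_n+\beta$. ∎

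Using the metric $\max_i2^{-i}d(x_i,x_i')$, we see that all countably infinite products $\prod_iT^{a_i}$ of nonzero powers of a power-LK map are LK as well.

We will also use the following observation, valid for any compatible metric:
$$F_n^T\to0\ \text{ uniformly if $T$ is a minimal translation of a torus.}\tag{4}$$
Indeed, after a bounded number of steps the orbit of $x$ comes close to $x'$ in the flat metric, and from then on it shadows the orbit of $x'$.

**Lemma 3.** *Let $Z$ be nonatomic, and suppose that almost every point has period exactly $m\ge1$ under $J\in\mathrm{Aut}(Z,\nu)$. Then there are power-LK automorphisms commuting with $J$ arbitrarily close to the identity.*

*Proof.* We first show that power-LK automorphisms are residual. Fix a tuple $\mathbf a$ of length $k$. Let $O_j$ be the set of $R$ such that, for some $n>j$, the set $\{F_n^{R^{\mathbf a}}<1/j\}$ has measure greater than $\frac12k^{-2k}$. The set $O_j$ is open.

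Suppose $R$ is isomorphic to a disjoint union of $k$ circle rotations, each of mass $1/k$, whose angles together with $1$ are rationally independent. Then $R^{\mathbf a}$ has an invariant set of measure $k^{-k}$ on which it is isomorphic to a minimal torus translation. By (4) and Lemma 2, $R\in O_j$. The conjugacy class of an aperiodic automorphism is dense [H], so $O_j$ is dense.

Weak mixing is also residual [H]. Let $R\in\bigcap_jO_j$ be weakly mixing, and put $Q=R^{\mathbf a}$. By Kingman's theorem, $F_n^Q$ converges almost everywhere. Since
$$|F^Q_n(Qx,x')-F^Q_n(x,x')|\le1/n,$$
the limit is $Q$-invariant in each variable separately. As $Q$ is ergodic, the limit is the constant $e(Q)$. Membership in every $O_j$ forces $e(Q)=0$. Intersecting over all tuples proves residuality.

Now choose power-LK maps $R\to\mathrm{id}$. Their $m$-fold Cartesian powers are power-LK, tend to the identity, and commute with the cyclic permutation of the coordinates of $Z^m$. Almost every point has period exactly $m$ under that permutation, so it is isomorphic to $J$. Transport the maps by one fixed isomorphism. ∎

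For a measure-preserving flow $V$ and $s>0$, put
$$\kappa(V,s)=e(V_s)+2\sup_{|t|\le s}\|V_t\|.$$
This is upper semicontinuous in $(V,s)$, where flows converge weakly and uniformly on bounded time intervals. We write $V^{\mathbf a}$ for the flow $t\mapsto (V_t)^{\mathbf a}$.

**Lemma 4.** *Let $P$ be a measure-preserving isometry commuting with $V$. If $P^L=\mathrm{id}$ and $\delta\neq0$, then $e(PV_\delta)\le\kappa(V,L|\delta|)$. Consequently, if $P$ has finite order, then for every $s>0$,*
$$\limsup_{\delta\to0,\ \delta\ne0}e(PV_\delta)\le\kappa(V,s).$$

*Proof.* The identity matching shows that Lemma 1 applies with $Q=V_{L\delta}$, $\pi=\mathrm{id}$, $C=1$ and $r(x)=\frac1L\sum_{j<L}d(V_{j\delta}x,x)$. For the second assertion, choose multiples $L$ of the order of $P$ with $L|\delta|\to s$. ∎

## 3. Periodic flows can imitate any automorphism

Let $D$ be an open unit cube of dimension at least one. Give $B=\mathbb T\times D$ coordinates $(\phi,I)$, the flat maximum metric, and Lebesgue measure $\lambda$. Let $\mathcal H$ be the group of smooth $\lambda$-preserving diffeomorphisms of $B$ with compact support in $(0,1)\times D$.

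We use a classical approximation theorem: *every measurable $\lambda$-preserving map $B\to B$, invertible or not, is a limit in measure of elements of $\mathcal H$* [BG]. (One approximates the map by permutations of small cubes, and realizes these off a small set by [AK, Lemma 1.1].)

Let $\omega>0$ be a smooth function on $B$ with $\int\omega^{-1}d\lambda<\infty$, and let $\nu$ be the normalization of $\omega^{-1}\lambda$. For $h\in\mathcal H$, the vector field
$$W^h=\omega\cdot h_*\partial_\phi$$
preserves $\nu$ and has only periodic orbits. Here and below, $W_t$ denotes the flow of a vector field $W$.

**Lemma 5.** *For every $R\in\mathrm{Aut}(B,\nu)$ and $\eta>0$ there are $h\in\mathcal H$ and $s>0$ such that*
$$\rho(W^h_s,R)<\eta,\qquad\sup_{|t|\le s}\|W^h_t\|<\|R\|+\eta.$$

*Proof.* Rescaling time, assume $\int\omega^{-1}d\lambda=1$.

*Clocks.* For a measurable $\lambda$-preserving map $G:B\to B$, define
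$$c_G(\phi,I)=\int_0^\phi\frac{dv}{\omega(G(v,I))}\quad(\phi\in\mathbb R),\qquad \ell_G(I)=c_G(1,I).$$
For almost every $I$, the map $c_G(\cdot,I)$ is a homeomorphism of $\mathbb R$. Define paths $\gamma_G$ by $\gamma_G(c_G(\phi,I),I)=G(\phi,I)$.

Let $m_{G,t}$ be the law of the pair $(\gamma_G(c,I),\gamma_G(c+t,I))$ under Lebesgue measure on $\{(c,I):0\le c<\ell_G(I)\}$. By a change of variables, this is a probability measure with first marginal $\nu$. If $h\in\mathcal H$, the paths $\gamma_h$ are orbits of $W^h$. Thus $m_{h,t}$ is the law of $(y,W_t^hy)$ under $\nu$.

*A measurable solution.* Let $\psi$ be the special flow over $R$ with roof $\omega$. It acts on $\Omega=\{(y,v):0\le v<\omega(y)\}$ with the probability measure $d\nu\,dv$. The projection $p(y,v)=y$ sends this measure to $\omega\nu=\lambda$. Choose a measure-preserving map $z:D\to\Omega$ and a number $0<s<\eta$, and set
$$H(\phi,I)=p\big(\psi_{\phi/s}\,z(I)\big),\qquad0\le\phi<1.$$
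Then $H$ preserves $\lambda$.

As $\phi$ increases, $H(\phi,I)$ runs through an $R$-orbit. A complete stay at a point $y$ has $\phi$-length $s\omega(y)$, hence clock length exactly $s$. Therefore, for $0\le c<\ell_H(I)-s$ and $y=\gamma_H(c,I)$,
$$\gamma_H(c+s,I)=Ry,\qquad\gamma_H(c+t,I)\in\{y,Ry\}\quad(0\le t\le s).$$
The excluded pairs $(c,I)$ have measure at most $s$. Hence
$$\int d(Ry,y')\,dm_{H,s}\le s,\qquad\sup_{0\le t\le s}\int d(y,y')\,dm_{H,t}\le\|R\|+s.\tag{5}$$

*Smoothing.* Take $h_l\in\mathcal H$ with $h_l\to H$ in measure. All these maps preserve $\lambda$, so $\omega^{-1}\circ h_l\to\omega^{-1}\circ H$ in $L^1(\lambda)$. In particular, $\ell_{h_l}\to\ell_H$ in $L^1(D)$.

Pass to a subsequence along which, on almost every circle $\mathbb T\times\{I\}$, we have $h_l\to H$ almost everywhere and $\omega^{-1}\circ h_l\to\omega^{-1}\circ H$ in $L^1$. On such a circle the clocks converge locally uniformly. For bounded continuous $f(c,y)$ with bounded support in $c$, we get
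$$\int f(c,\gamma_{h_l})\,dc=\int \frac{f(c_{h_l},h_l)}{\omega\circ h_l}\,d\phi\ \longrightarrow\ \int f(c,\gamma_H)\,dc.$$
So the measures on the graphs of the paths converge weakly. Equivalently, $\gamma_{h_l}(\cdot,I)\to\gamma_H(\cdot,I)$ locally in measure. Dominated convergence gives
$$\int_D\int_0^{\ell_H(I)+s}d(\gamma_{h_l},\gamma_H)\,dc\,dI\to0.$$

It follows that $\int f\,dm_{h_l,t}\to\int f\,dm_{H,t}$, uniformly in $t\in[0,s]$, for every continuous $f$ on $\bar B\times\bar B$. The first marginals all equal $\nu$, so by density this extends to $f\in L^1(\nu;C(\bar B))$, and in particular to $f(y,y')=d(Ry,y')$. The lemma now follows from (5) and the identity $\|W_{-t}\|=\|W_t\|$. ∎

Take $R$ power-LK and close to the identity, as Lemma 3 allows. Upper semicontinuity of $e$ then gives, for every tuple $\mathbf a$,
$$\inf_{h\in\mathcal H,\ s>0}\kappa\big((W^h)^{\mathbf a},s\big)=0.\tag{6}$$

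## 4. Proof of Theorem A

In this section $\omega=1$, and $S_t(\phi,I)=(\phi+t,I)$ on $B$.

**Proposition 6.** *Given a tuple $\mathbf a$ and $\beta>0$, there are $s>0$ and $\lambda$-preserving diffeomorphisms $H_q$ of $B$, $q\ge1$, with the following properties.*

1. *Each $H_q$ commutes with $S_{1/q}$, and all $H_q$ are supported in one compact set.*
2. *For every $r$, the $C^r$ norms of $H_q^{\pm1}$ grow at most polynomially in $q$.*
3. *The flows $V^q_t=H_qS_{t/q}H_q^{-1}$ satisfy*
$$\limsup_{q\to\infty,\ s'\to s}\kappa\big((V^q)^{\mathbf a},s'\big)<\beta.$$

*Proof.* Let $k$ be the length of $\mathbf a$, put $\eta=\beta/4$, and fix an integer $m>4k/\eta$. Choose a real function $b\in C_c^\infty(D)$ equal to $mI_1$ outside a set of measure less than $1/m$. For $y=(\phi,I)\in B$ and $\theta\in\mathbb T$, define points of $B$ by
$$\Sigma(y)=(\phi+b(I),I),\qquad\Gamma(\theta,y)=(\theta+b(I),I),\qquad\Gamma_0(y)=(mI_1,I).$$
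Let $\Lambda$ be a Lipschitz constant of $\Sigma$.

Let $J$ act only on $I_1$, rotating each interval $[i/m,(i+1)/m)$ cyclically by $1/m^2$. Then $J$ has period $m$, moves points by at most $1/m$, and adds $1/m$ to $mI_1$ modulo one. By Lemma 3, choose a power-LK map $R$ commuting with $J$ such that $\|R\|<\eta/(\Lambda|\mathbf a|)$.

Let $\theta_i\in[0,1)$ and $y_i\in B$, $1\le i\le k$, be independent and uniform. For $Q\in\mathrm{Aut}(B,\lambda)$, consider the random sequence
$$\xi_j^Q=\big(\Gamma(\theta_i,Q^{a_ij}y_i)\big)_{i\le k}.$$
The points $z_i=J^{\lfloor m\theta_i\rfloor}y_i$ are also independent and uniform. Because $R$ commutes with $J$, for each $j$ the point $\xi^R_j$ lies within $1/m$ of
$$\zeta_j=\big(\Gamma_0(R^{a_ij}z_i)\big)_{i\le k},$$
except with probability at most $k/m$. Since $R^{\mathbf a}$ is LK, (2) gives $E_n(\zeta)\to0$. By (1), $\limsup_nE_n(\xi^R)\le4k/m<\eta$. Fix $n$ with $E_n(\xi^R)<\eta$.

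By Lemma 5, there are $h\in\mathcal H$ and $s>0$ such that $W_t=hS_th^{-1}$ satisfies
$$E_n(\xi^{W_s})<\eta,\qquad\sup_{|t|\le s}\|W_t\|<\frac{\eta}{\Lambda|\mathbf a|}.$$
Let $h_q$ act on each strip $[j/q,(j+1)/q]\times D$ as the affinely rescaled copy of $h$. Put $H_q=\Sigma h_q$. Properties 1 and 2 hold because $h$ and $\Sigma$ do not depend on $q$.

The flow $h_qS_{t/q}h_q^{-1}$ lifts $W_t$ through the covering $(\theta,I)\mapsto(q\theta,I)$, and it moves $\theta$ by at most $(2+|t|)/q$. Therefore
$$d\Big(V_t^q\Sigma(\theta,I),\ \Gamma\big(\theta,W_t(q\theta,I)\big)\Big)\le\frac{2+|t|}q.$$
As $q\to\infty$, the law of $(\theta,q\theta,I)$ tends to Lebesgue measure on $\mathbb T\times B$. Hence
$$E_n\big((V^q_{s'})^{\mathbf a}\big)\to E_n(\xi^{W_s})\qquad(q\to\infty,\ s'\to s).$$
The same estimate gives $\|V_t^q\|\le\Lambda\|W_t\|+(2+|t|)/q$. So the upper limit in property 3 is at most $3\eta<\beta$. ∎

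For $T\in\mathrm{Diff}^\infty(M,\mu)$, put
$$\chi(T)=\inf_n\frac1n\log\|DT^n\|_\infty,\qquad\Delta_j(T)=e(T^{\mathbf a(j)})+\chi(T).$$
These functions are nonnegative and upper semicontinuous. The Lipschitz bound for entropy gives $h_{\rm top}(T)\le\dim M\cdot\chi(T)$. Thus
$$\mathcal G=\{T:\Delta_j(T)=0\text{ for all }j\}$$
is a $G_\delta$ set consisting of power-LK maps of zero topological entropy. Note that $\chi$ vanishes on smooth conjugates of elements of a torus action.

*Proof of Theorem A.* First consider a circle action. There is an invariant open set of full measure in the interior of $M$ on which $(S,\mu)$ is smoothly isomorphic to $(B,S,\lambda)$ [FK, FSW]. The maps $H_q$ extend to $M$ by the identity.

Let $\alpha$ be Liouville. Choose fractions $p/q$ with $q\to\infty$ such that $\delta=\alpha-p/q$ decays faster than every power of $q$. Given $\mathbf a$ and $\beta$, use Proposition 6 to define
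$$T_q=H_qS_\alpha H_q^{-1}=S_{p/q}V^q_{q\delta}.$$
By property 2 and the chain rule, the distance from $T_q$ to $H_qS_{p/q}H_q^{-1}=S_{p/q}$ in any fixed $C^l$ norm is at most $|\delta|$ times a polynomial in $q$. Hence $T_q\to S_\alpha$ in $C^\infty$.

Since $q^2\delta\to0$, there are multiples $L$ of $q$ with $Lq|\delta|\to s$. Lemma 4, applied to the isometry $S_{p/q}^{\mathbf a}$ of $B^k$, gives $e(T_q^{\mathbf a})<\beta$ for large $q$, in the metric of $B^k$.

Fix $g\in\mathrm{Diff}^\infty(M,\mu)$ and $j\ge1$, and take $\mathbf a=\mathbf a(j)$. By (2), a sufficiently small $\beta$ ensures that $\Delta_j(gT_qg^{-1})<1/j$ for large $q$. Also $gT_qg^{-1}\to gS_\alpha g^{-1}$. So $\{\Delta_j<1/j\}$ is open and dense in $\mathcal A_\alpha$. By Baire's theorem, $\mathcal G\cap\mathcal A_\alpha$ is a dense $G_\delta$ in $\mathcal A_\alpha$.

Now consider a $\mathbb T^r$-action. Every primitive $v\in\mathbb Z^r$ defines an effective circle action $t\mapsto S_{tv}$. The points $\alpha v$, with $\alpha$ Liouville and $v$ primitive, are dense in $\mathbb T^r$. By the circle case, the $G_\delta$ set $\mathcal G\cap\mathcal B$ is dense in $\mathcal B$. ∎

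## 5. Proof of Theorem B

Now $D=(0,1)^{\dim M-2}$ and $B=\mathbb T\times D$.

### Admissible vector fields

The interior of $M$ contains an open set of full measure diffeomorphic to Euclidean space [K, §1]. Remove a subspace of codimension two and use polar coordinates, then repeat this in the remaining Euclidean factor. We obtain an open set $U\cong\mathbb T^2\times D$ of full measure.

Two volume forms with the same finite mass on a connected oriented open manifold are diffeomorphic [GS]. We may therefore assume that $\mu|_U$ is Lebesgue measure.

Let $\mathcal V$ be the $C^\infty(M)$-closure of the vector fields with compact support in $U$. Its elements vanish to infinite order outside $U$. Call $X\in\mathcal V$ **admissible** if there are global coordinates $(\theta,\phi,I)\in\mathbb T^2\times D$ on $U$ in which:

* $\mu=\varrho(I)\,d\theta\,d\phi\,dI$;
* $X=\omega(I)\partial_\theta$, where $\omega$ is smooth, positive and bounded, and $d\omega\ne0$ almost everywhere;
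* $\omega\partial_\phi$, extended by zero, belongs to $\mathcal V$.

Admissible fields exist. Take a locally finite family of nonnegative $f_j\in C_c^\infty(D)$ such that the sets $\{df_j\ne0\}$ cover $D$. Put $\omega=\sum c_jf_j$, with the $c_j$ independent and uniform in $(0,\epsilon_j)$. If $\epsilon_j$ decreases fast enough, then $\omega$ is bounded and both fields lie in $\mathcal V$. By Fubini's theorem, almost surely $d\omega\ne0$ almost everywhere.

### Shear

Write $U=\mathbb T\times B$ and $\mu=d\theta\times\nu$, and let $\Pi$ denote averaging in $\theta$. Consider $\mu$-preserving diffeomorphisms
$$T_j(\theta,y)=(\theta+\Psi_j(y),Q_jy).$$
Call the sequence *shearing* if there are $t_j\to\infty$ with the following property. Almost every $y$ has a neighbourhood, a coordinate derivative $\partial$ and a constant $c>0$ such that, uniformly on that neighbourhood for large $j$,
$$|\partial\Psi_j|\ge ct_j,\qquad\partial^2\Psi_j=o(t_j^2),\qquad\partial Q_j=o(t_j).\tag{7}$$

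For a $\mu$-preserving field $X$ and $u\in L^2(\mu)$, put
$$\mathrm{Cor}_\tau(X,u)=\sup_{t\ge\tau}|\langle u\circ X_t,u\rangle|.$$

**Lemma 7.**

*(i) A shearing sequence satisfies $\limsup_j|\langle u\circ T_j,u\rangle|\le\|\Pi u\|_2^2$.*

*(ii) Let $\mu$-preserving fields $X^j$ converge in $\mathcal V$ to $X=w(y)\partial_\theta$, where $w>0$. Suppose that whenever $j_l\to\infty$ and $t_l\to\infty$, the maps $X^{j_l}_{t_l}$ have a shearing subsequence. Then*
$$\limsup_j\mathrm{Cor}_\tau(X^j,u)\le\mathrm{Cor}_\tau(X,u).$$

*Proof.* (i) Each $T_j$ preserves the Fourier decomposition in $\theta$. The zero mode contributes at most $\|\Pi u\|_2^2$. It remains to show that, for $l\ne0$ and $v,v'\in L^2(\nu)$,
$$\int e^{2\pi il\Psi_j}\,(v\circ Q_j)\,v'\,d\nu\to0.$$
By density and linearity, assume that $v,v'\in C_c^\infty(B)$ and that (7) holds on the support of $v'$. Absorb the smooth density of $\nu$ into $v'$. One integration by parts bounds the integral by a constant times
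$$\sup_{\operatorname{supp}v'}\left(\frac{1+|\partial Q_j|}{|\partial\Psi_j|}+\frac{|\partial^2\Psi_j|}{|\partial\Psi_j|^2}\right),$$
which tends to zero.

(ii) The mean ergodic theorem gives $\|\Pi u\|_2^2\le\mathrm{Cor}_\tau(X,u)$. Choose times $t_j\ge\tau$ that nearly attain the suprema. Along a subsequence on which $t_j$ converges, use continuous dependence of flows on vector fields. Along a subsequence on which $t_j\to\infty$, use (i). ∎

### The inductive step

**Proposition 8.** *Let $X$ be admissible, let $\mathbf a$ be a tuple, and let $\beta>0$. Suppose $X$ satisfies finitely many strict inequalities $\mathrm{Cor}_{\tau_i}(X,u_i)<c_i$. Then arbitrarily close to $X$ there is an admissible $X'$ that satisfies the same inequalities and has $e\big((X'_1)^{\mathbf a}\big)<\beta$.*

*Proof.* Let $k$ be the length of $\mathbf a$ and put $\eta=\beta/5$. By [GS], change the coordinate $I$ so that $\omega\varrho$ is constant. Then $\nu$ is the normalization of $\omega^{-1}\lambda$, as in §3. Fix the flat metric on $B$ in these coordinates. On $M$ we always use one fixed Riemannian distance, bounded by $1$.

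**Step 1: matching the fast variables.** Let $\pi:U^k\to B^k$ be the projection. On the fibre over $(y_1,\dots,y_k)$, the map $(X_1)^{\mathbf a}$ is the translation by $(a_i\omega(y_i))_{i\le k}$. The level sets of $\omega$ are null, so this translation is minimal on almost every fibre.

By (4), there are $L$ and a compact $K\subset B^k$ of measure greater than $1-\eta$ such that $F_L<\eta$ for all pairs in the same fibre over $K$. By compactness, there are $C\ge1$ and an open neighbourhood $\mathcal N$ of $X$ such that, for $X'\in\mathcal N$ and $T=(X'_1)^{\mathbf a}$,
$$F_L^T(x,x')<2\eta\quad\text{whenever }\pi x\in K\text{ and }d(\pi x,\pi x')<1/C.$$
We may take $\mathcal N$ as small as we wish.

Apply Lemma 1 with $r=\eta+1_{K^c}\circ\pi$. If $X'\in\mathcal N$ preserves $\mu$ and projects to a field $Y$ on $B$, then
$$e\big((X'_1)^{\mathbf a}\big)\le C\,e\big((Y_L)^{\mathbf a}\big)+4\eta.\tag{8}$$

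**Step 2: the slow flow.** By (6), choose $W=W^h$ and $s>0$ with $\kappa(W^{\mathbf a},s)<\eta/C$. Regard $W$ as a field on $U$ with zero $\theta$-component. It agrees with $\omega\partial_\phi$ outside a compact set, so $W\in\mathcal V$.

From now on, use $h^{-1}$ as the coordinate map on $B$, keeping the metric already fixed. With $w=\omega\circ h$, we have
$$X=w\,\partial_\theta,\qquad W=w\,\partial_\phi,\qquad\mu=\mathrm{const}\cdot w^{-1}d\theta\,d\phi\,dI.$$
Here $dw\ne0$ almost everywhere, and $w=\omega(I)$ for $I$ outside a compact set $D_0\subset D$. Put
$$\bar w(I)=\Big(\int_0^1w^{-1}d\phi\Big)^{-1}.$$

**Step 3: a generic change of speed.** Fix a nonnegative $f\in C_c^\infty(D)$ that is positive on $D_0$, and let $N=\dim M+1$. For a real polynomial $P$ of degree at most $N$, put
$$g(I)=\exp\big(f(I)P(I_1)\big).$$
The function $g$ is a first integral of $X$ and $W$. So $gX$ and $gW$ preserve $\mu$, and they lie in $\mathcal V$. Define
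$$A_\sigma(y)=\int_0^{g(I)}w(W_{\sigma v}y)\,dv\quad(\sigma\in\mathbb R),\qquad A_\infty=g\bar w.$$
For $\sigma>0$, $A_\sigma$ is the average of $gw$ along the flow of $gW$ over time $\sigma$.

*Claim. For almost every $P$ the following holds: for every $\sigma\in[0,\infty]$, $dA_\sigma\neq0$ almost everywhere.*

Near a point where $f=0$ we have $A_\sigma=g\omega$. At that point $g=1$ and $dg=0$, so $dA_\sigma=d\omega$. This settles the set $\{f=0\}$.

On $\{f>0\}$, consider the smooth map
$$(\sigma,y,P)\longmapsto\big(\partial_{I_1}^jA_\sigma(y)\big)_{j=1}^N\in\mathbb R^N.$$
The variation of $A_\sigma$ in the direction $\dot P$ is $fg\,w(W_{\sigma g}y)\,\dot P(I_1)$, a positive smooth multiple of $\dot P$. At a point with $I_1=c$, the directions $\dot P=(I_1-c)^i$, $1\le i\le N$, give a triangular matrix with nonzero diagonal. So the map is a submersion.

The variables $(\sigma,y)$ have dimension $N-1$. The zero set of the map therefore has dimension one less than the space of polynomials, and its projection to that space is null. For $P$ outside this projection and every finite $\sigma$, all zeros of $\partial_{I_1}A_\sigma$ in $\{f>0\}$ have finite order in $I_1$. They are thus isolated on each line in the $I_1$-direction, and form a null set. The same argument without the variable $\sigma$ applies to $A_\infty$. This proves the claim.

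Let $P\to0$ through such polynomials. We have $(gX)_t(\theta,y)=(\theta+t\,gw(y),y)$, and $gw\to w$ locally in $C^2$. Since $dw\ne0$ almost everywhere, Lemma 7(ii) applies. Using also the upper semicontinuity of $\kappa$, fix $P$ such that:

* $gX\in\mathcal N$;
* $gX$ satisfies the prescribed correlation inequalities;
* $\kappa((gW)^{\mathbf a},s)<\eta/C$.

**Step 4: adding the slow flow.** For $\epsilon=1/q$ with $q\in\mathbb N$, put
$$X^\epsilon=g(X+\epsilon W).$$
This field projects to $\epsilon gW$. By (8) and Lemma 4, $e((X_1^\epsilon)^{\mathbf a})<5\eta=\beta$ for all large $q$.

To preserve the correlation inequalities, we check the hypothesis of Lemma 7(ii) for $X^\epsilon\to gX$. With $\sigma=\epsilon t$,
$$X_t^\epsilon(\theta,y)=\big(\theta+tA_\sigma(y),\ (gW)_\sigma y\big).$$
Thus $\Psi=tA_\sigma$ and $Q=(gW)_\sigma$. Let $\epsilon\to0$ and $t\to\infty$ along sequences, and pass to a subsequence on which $\sigma\to\sigma_*\in[0,\infty]$.

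If $\sigma_*<\infty$, then $A_\sigma\to A_{\sigma_*}$ locally in $C^2$, and the derivative of $Q$ is locally bounded. The claim gives (7).

Suppose $\sigma_*=\infty$. Introduce the angle
$$\vartheta(\phi,I)=\bar w(I)\int_0^\phi\frac{dv}{w(v,I)},$$
with inverse $\phi=\Phi(\vartheta,I)$. The function $\Phi(\vartheta,I)-\vartheta$ is periodic in $\vartheta$, and $\partial_\vartheta\Phi>0$. Under $gW$, the angle $\vartheta$ moves at the constant speed $A_\infty(I)$. So the lifted $\phi$-coordinate of $Qy$ is
$$\phi_\sigma=\Phi\big(\vartheta+\sigma A_\infty(I),I\big),\qquad\text{and}\qquad\Psi=\frac{\phi_\sigma-\phi}\epsilon.$$
By the claim, near almost every point some derivative $\partial=\partial_{I_i}$ of $A_\infty$ is bounded away from zero. There,
$$\partial\phi_\sigma=\sigma\,(\partial A_\infty)(\partial_\vartheta\Phi)+O(1),\qquad\partial^2\phi_\sigma=O(\sigma^2).$$
Hence $|\partial\Psi|\ge ct$, $\partial^2\Psi=O(\epsilon t^2)$ and $\partial Q=O(\epsilon t)$. This is again (7).

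By Lemma 7(ii), $X^\epsilon$ satisfies the prescribed inequalities for all large $q$.

**Step 5: admissibility.** Use the global coordinates
$$\theta'=\vartheta,\qquad\phi'=\theta-q\phi,\qquad I.$$
In them, $X^\epsilon=\omega'\partial_{\theta'}$ with $\omega'=A_\infty/q$, and $\mu=\mathrm{const}\cdot\bar w^{-1}d\theta'\,d\phi'\,dI$. The function $\omega'$ is positive and bounded, and $d\omega'\neq0$ almost everywhere by the claim. Finally, $\omega'\partial_{\phi'}=\omega'\partial_\theta$ equals $X/q$ outside a compact subset of $U$, so it lies in $\mathcal V$.

Thus $X'=X^\epsilon$ has all the required properties for large $q$. ∎

### Passing to the limit

Let $(v_i)$ be uniformly dense among the 1-Lipschitz functions $M\to[0,1]$, and put $u_i=v_i-\int v_i$. The real multiples of the $u_i$ are dense in the real mean-zero subspace of $L^2(\mu)$.

If $X$ is admissible and $t_j\to\infty$, the maps $X_{t_j}$ are shearing. Lemma 7(i) and (3) give
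$$\limsup_{t\to\infty}|\langle u_i\circ X_t,u_i\rangle|\le\|\Pi u_i\|_2^2\le\|\Pi u_i\|_1\le e(X_1).\tag{9}$$

All orbits of an admissible field are periodic or fixed. Its topological entropy is therefore zero, by the variational principle. Topological entropy is upper semicontinuous on the $C^\infty$ diffeomorphisms of a closed manifold [Y, N]. This also covers our flows when $M$ has boundary, since we can extend the fields by zero to the double of $M$.

We now choose admissible fields $X^n$, times $\tau_n$, and nested closed balls $\mathcal N_n\subset\mathcal V$, centred at $X^n$ and with radii tending to zero in a complete metric, such that:

1. every $\mu$-preserving $Y\in\mathcal N_n$ satisfies $e\big((Y_1)^{\mathbf a(n)}\big)<1/n$ and $h_{\rm top}(Y_1)<1/n$;
2. $\mathrm{Cor}_{\tau_m}(X^n,u_i)<1/m$ whenever $i\le m\le n$.

Start from any admissible field. At stage $n$, Proposition 8 gives $X^n$ in the interior of the previous ball, satisfying all earlier correlation inequalities and $e((X^n_1)^{\mathbf a(n)})<1/n$. Then (9) provides $\tau_n$, and upper semicontinuity provides $\mathcal N_n$.

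The limit $X=\lim X^n$ is smooth and preserves $\mu$. By property 1, $X_1$ is power-LK and has zero topological entropy. Passing to the limit in property 2 at each fixed time gives
$$|\langle u_i\circ X_t,u_i\rangle|\le1/m\qquad(t\ge\tau_m,\ i\le m).$$
So every autocorrelation $\langle u_i\circ X_t,u_i\rangle$ tends to zero. Testing against the closed span of the translates of $u_i$ and against its orthogonal complement shows that $u_i\circ X_t\to0$ weakly. By density, the flow is mixing. This proves Theorem B. ∎

## 6. Proof of Theorem C

Let $M$ be the disc, sphere or annulus, with its rotation action $S$. Removing the boundary and the fixed points leaves $\check M\cong B=\mathbb T\times(0,1)$. Let $\mathrm{Symp}_\diamond$ be the group of $C^\infty$ symplectomorphisms of $M$ fixing $M\setminus\check M$ pointwise.

We use the following theorem of Berger [B], in the form stated in [D, §2].

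**Berger's principle.** *Assign to each $(h,\alpha)\in\mathrm{Symp}_\diamond\times\mathbb Q/\mathbb Z$ a number $\varepsilon(h,\alpha)>0$ and a set $O(h,\alpha)$ of symplectomorphisms that is open for the compact-open $C^\infty$ topology on $\check M$. Assume:*

*(a) $O(h,\alpha)$ contains some $\hat h\in\mathrm{Symp}_\diamond$ with $\hat hS_\alpha\hat h^{-1}=hS_\alpha h^{-1}$.*

*(b) Whenever a sequence $(h_n,\alpha_n)$ in $\mathrm{Symp}_\diamond\times\mathbb Q/\mathbb Z$ starts at $(\mathrm{id},0)$ and satisfies*
$$h_{n+1}\in O(h_n,\alpha_n),\quad h_{n+1}S_{\alpha_n}h_{n+1}^{-1}=h_nS_{\alpha_n}h_n^{-1},\quad0<|\alpha_{n+1}-\alpha_n|<\varepsilon(h_{n+1},\alpha_n),$$
*the maps $f_n=h_nS_{\alpha_n}h_n^{-1}$ converge in $\mathrm{Symp}^\infty(M)$ to a map with property $\mathcal P$.*

*If $\mathcal P$ is invariant under smooth symplectic conjugacy, then some real-analytic symplectomorphism of $M$ has $\mathcal P$.*

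Let $\mathcal P$ be membership in the set $\mathcal G$ of §4. This property is invariant under smooth symplectic conjugacy. Below, $q$ denotes the denominator of $\alpha$.

**The open sets.** By (2), choose $\gamma=\gamma(h,q)>0$ such that $e(T^{\mathbf a(q)})<\gamma$ in the metric of $B$ implies $e((hTh^{-1})^{\mathbf a(q)})<1/q$ in the metric of $M$. Let $O(h,\alpha)$ consist of the symplectomorphisms $hg$ for which the flow $V_t=gS_tg^{-1}$, viewed on $B$, satisfies $\kappa(V^{\mathbf a(q)},s)<\gamma$ for some $s>0$.

This set is open, because locally uniform convergence on $\check M$ implies weak convergence. By Proposition 6 with $\beta=\gamma$, it contains $hH_{lq}$ for large $l$. Since $H_{lq}$ commutes with $S_\alpha$, condition (a) holds.

Suppose $\hat h=hg\in O(h,\alpha)$ and $\hat hS_\alpha\hat h^{-1}=hS_\alpha h^{-1}$. Then $g$ commutes with $S_\alpha$, and Lemma 4 gives
$$\Delta_q(\hat hS_{\alpha'}\hat h^{-1})<1/q\quad\text{for all }\alpha'\neq\alpha\text{ sufficiently close to }\alpha.\tag{10}$$

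**The numbers $\varepsilon$.** Fix a complete metric on $\mathrm{Symp}^\infty(M)$. Given $(\hat h,\alpha)$, put $f=\hat hS_\alpha\hat h^{-1}$. Choose $0<r<2^{-q}$ such that $\Delta_j<\Delta_j(f)+1/q$ on the closed $2r$-ball about $f$, for all $j\le q$. Take $\varepsilon(\hat h,\alpha)$ so small that every rational $\alpha'$ with $0<|\alpha'-\alpha|<\varepsilon(\hat h,\alpha)$ satisfies:

* $\hat hS_{\alpha'}\hat h^{-1}$ is within $r$ of $f$;
* the denominator $q'$ of $\alpha'$ satisfies $q'>q$ and $2^{1-q'}<r$;
* the inequality in (10) holds, provided (10) is true for $(\hat h,\alpha)$.

Consider a sequence as in (b), with denominators $q_n$, and let $r_n$ be the radius chosen for $(h_{n+1},\alpha_n)$. Then $\operatorname{dist}(f_{n+1},f_n)<r_n<2^{-q_n}$. So $f_n$ converges to some $f_\infty$, and
$$\operatorname{dist}(f_\infty,f_n)\le r_n+2^{1-q_{n+1}}<2r_n.$$
For fixed $j$ and large $n$, (10) gives
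$$\Delta_j(f_\infty)\le\Delta_j(f_n)+\frac1{q_n}\le\frac1{q_{n-1}}+\frac1{q_n}.$$
Hence $f_\infty\in\mathcal G$. This verifies (b), and Berger's principle proves Theorem C. ∎

## References

[A] D. Anosov, *Existence of smooth ergodic flows on smooth manifolds*, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974).

[AK] D. Anosov, A. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970).

[B] P. Berger, *Analytic pseudo-rotations II: a principle for spheres, disks and annuli*, arXiv preprint, 2024.

[BG] Y. Brenier, W. Gangbo, *$L^p$ approximation of maps by diffeomorphisms*, Calc. Var. 16 (2003).

[D] Y. Delaporte, *Analytic pseudo-rotations displaying ergodicity or emergence on the sphere and disk*, arXiv:2507.13029.

[F] B. Fayad, *Analytic mixing reparametrizations of irrational flows*, Ergodic Theory Dynam. Systems 22 (2002).

[FK] B. Fayad, A. Katok, *Constructions in elliptic dynamics*, Ergodic Theory Dynam. Systems 24 (2004).

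[FKr] B. Fayad, R. Krikorian, *Herman's last geometric theorem*, Ann. Sci. ENS 42 (2009).

[FS] B. Fayad, M. Saprykina, *Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary*, Ann. Sci. ENS 38 (2005).

[FSW] B. Fayad, M. Saprykina, A. Windsor, *Non-standard smooth realizations of Liouville rotations*, Ergodic Theory Dynam. Systems 27 (2007).

[G] M. Gerber, *A zero-entropy mixing transformation whose product with itself is loosely Bernoulli*, Israel J. Math. 38 (1981).

[GK] M. Gerber, P. Kunde, *A smooth zero-entropy diffeomorphism whose product with itself is loosely Bernoulli*, arXiv:1803.01926.

[GRK] F. García-Ramos, D. Kwietniak, *On topological models of zero entropy loosely Bernoulli systems*, Trans. AMS 375 (2022).

[GS] R. Greene, K. Shiohama, *Diffeomorphisms and volume-preserving embeddings of noncompact manifolds*, Trans. AMS 255 (1979).

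[H] P. Halmos, *Lectures on Ergodic Theory*, 1956.

[JR] É. Janvresse, T. de la Rue, *The Pascal adic transformation is loosely Bernoulli*, Ann. IHP Probab. Statist. 40 (2004).

[K] A. Katok, *Bernoulli diffeomorphisms on surfaces*, Ann. of Math. 110 (1979).

[KS] A. Katok, E. Sataev, *Standardness of automorphisms of transposition of intervals and fluxes on surfaces*, Math. Notes 20 (1976).

[N] S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).

[ORW] D. Ornstein, D. Rudolph, B. Weiss, *Equivalence of measure preserving transformations*, Mem. AMS 262 (1982).

[R] M. Ratner, *The Cartesian square of the horocycle flow is not loosely Bernoulli*, Israel J. Math. 34 (1979).

[T] F. Trujillo, *Smooth mixing transformations with loosely Bernoulli cartesian product*, arXiv:1912.11445.

[Y] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
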